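\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\H}{\operatorname{H}}

\begin{document}

\title[Explicit approximate maximizers]
{Explicit approximate maximizers of intricacy functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J. Buzzi and L. Zambotti determined how large the \emph{neural
complexity}, or any other \emph{intricacy}, can be for a large system
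with a given entropy per variable. They obtained nearly optimal systems
by drawing their law at random.

We give a short proof of their theorem in which the law is explicit.
It is the \emph{powering construction} of Alon, Goldreich, H{\aa}stad and
Peralta: one coordinate of a random geometric progression in a finite
field. Counting the roots of a polynomial gives the entropy of
\emph{every} subsystem up to a logarithmic error, and the theorem
follows for all alphabets and all intricacies at once. This also answers
the question of Buzzi and Zambotti whether approximate maximizers can be
built deterministically.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Neural complexity and its maximization}
Fix an integer $d\geq2$. A \emph{system} of size $N$ is a family
$X=(X_i)_{i\in I}$, $I=\{1,\dots,N\}$, of random variables with values in
$\{0,\dots,d-1\}$. We write $\cX(d,N)$ for the set of these systems, and
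$X_S:=(X_i)_{i\in S}$ for $S\subset I$. Let $\H$ be the Shannon entropy and
$\MI(Y,Z):=\H(Y)+\H(Z)-\H(Y,Z)$ the mutual information. The \emph{neural
complexity} of Tononi, Sporns and Edelman \cite{TSE}, normalized as in
\cite{BZ1}, is
\begin{equation}\label{neural}
\I(X):=\frac1{N+1}\sum_{S\subset I}\binom N{|S|}^{-1}\MI(X_S,X_{S^c}).
\end{equation}
Buzzi and Zambotti \cite{BZ1} placed $\I$ in a class of weighted averages
of mutual informations, the \textbf{intricacies}. In \cite{BZ2} they solved
the asymptotic maximization problem for each of them. The purpose of this
note is to give a simpler proof of that result.

\subsection{Main Results}
We begin with the case of \eqref{neural}; the statement for a general
intricacy is Theorem \ref{thm:main}. Throughout, $a\wedge b:=\min\{a,b\}$ and
\[
x_X:=\frac{\H(X)}{N\log d}\in[0,1],\qquad X\in\cX(d,N).
\]

\begin{theorem}[Buzzi--Zambotti {\cite[Theorem 1.1]{BZ2}}]\label{thm:max}
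$ $
\begin{enumerate}
\item Every $X\in\cX(d,N)$ satisfies
$\displaystyle \frac{\I(X)}{N\log d}\leq x_X(1-x_X)\leq\frac14$.
\item $\displaystyle \lim_{N\to\infty}\frac1N\max_{X\in\cX(d,N)}\I(X)
=\frac{\log d}4$.
\item For each $x\in[0,1]$ there are systems $X^N\in\cX(d,N)$ with
\[
x_{X^N}\to x,\qquad \frac{\I(X^N)}{N\log d}\to x(1-x).
\]
\end{enumerate}
\end{theorem}

The difficulty lies in point (3). If $x_X=x$, then
$\H(X_S)\leq(|S|\wedge xN)\log d$ for trivial reasons, and one has to come
close to equality for most $S$. We do so for all $S$.

\begin{theorem}\label{thm:all}
For all $d\geq2$, $N\geq2$ and $x\in[0,1]$, the system $X\in\cX(d,N)$
defined in Section \ref{sec:construction} satisfies
\begin{equation}\label{all}
\left|\frac{\H(X_S)}{\log d}-|S|\wedge xN\right|\leq2\log_2N
\qquad\text{for every }S\subset I.
\end{equation}
\end{theorem}

For prime $d$ this system is
\[
X_i=\ell(VU^{i-1}),\qquad i=1,\dots,N,
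\]
where $U,V$ are independent and uniform in a field with about $d^{xN/2}$
elements, and $\ell$ is a non-zero linear form over $\F_d$. In general one
takes one such system for each prime factor of $d$. The law of $X$ is thus
given by a formula, which answers the request for a deterministic
construction in \cite[\S1.4]{BZ2}.

\subsection{Strategy of Proof and Organization of the paper}
The entropy of $X$ is at most that of $(U,V)$, which is about $xN\log d$.
For the lower bound, we show that two independent copies of $X_S$
coincide with the same probability as a random polynomial vanishes at two
random points. This is small because a non-zero polynomial has few roots.

The only earlier proof of Theorem \ref{thm:max} that we know of is that of
\cite{BZ2}. It takes the empirical measure of $d^{\lfloor xN\rfloor}$ random
configurations, estimates the expected entropy of its marginals through
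binomial variables in two regimes, proves an anti-concentration bound for
the size of a random subset, and extracts a good realization by a
Borel--Cantelli argument. None of these steps occurs here. Since
\eqref{all} concerns one fixed law and every subset, there is no
realization to select, and the weights of the intricacy play no part in
the construction or in its analysis.

The tools are not new. For $d=2$ our system is the powering construction
of Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP}, who showed by
counting roots that it has small bias in the sense of Naor and Naor
\cite{NN}. In that theory one passes from small bias to almost uniform
marginals by Parseval's identity, and the double count in Lemma
\ref{lem:collision} is an elementary form of this step. Bounding entropy
through the probability of a collision is also standard, see \cite{BBCM}.
Our contribution is to notice that this construction spends just the right
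amount of entropy to solve the problem of \cite{BZ2}.

Two other lines of work are related. Reing, Ver Steeg and Galstyan
\cite{RVG} maximize similar functionals exactly with Reed--Solomon codes,
but their alphabet grows with $N$. For a fixed alphabet, having nearly
maximal entropy on most subsets is closely tied to achieving capacity on
the erasure channel, which is proved for Reed--Muller codes in \cite{KKM}
by means of sharp threshold theorems. We use neither result.

\medbreak
Section \ref{sec:intricacy} fixes the definitions and Section
\ref{sec:upper} proves the upper bounds. Section \ref{sec:construction},
which can be read on its own, proves Theorem \ref{thm:all}. In Section
\ref{sec:general} we deduce the main theorem for all intricacies. For
completeness, we then prove the companion results of \cite{BZ2} on entropy
profiles and thresholds. The four properties of entropy that we need are
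listed in the Appendix.

\subsection{Further questions}
The error in \eqref{all} is logarithmic, whereas for the random laws of
\cite{BZ2} the expected error on a given subset is bounded. This has no
effect on the theorems, but it would be pleasant to have an equally simple
explicit family with bounded error for all $d$ and $x$. The questions of
\cite{BZ2} on exact maximizers and on local building rules are not
addressed here.

\section{Intricacy}\label{sec:intricacy}

\subsection{Definition}
Consider functionals $\I^c(X)=\sum_{S\subset I}c^I_S\,\MI(X_S,X_{S^c})$ whose
weights are non-negative, sum to $1$ and satisfy $c^I_S=c^I_{S^c}$. Such a
functional is an \textbf{intricacy} if it is invariant under relabeling of
the variables and additive over independent systems. By
\cite[Theorem 1.2]{BZ1}, this happens exactly when
\begin{equation}\label{weights}
c^I_S=\int_{[0,1]}t^{|S|}(1-t)^{N-|S|}\,\lambda_c(dt)
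\end{equation}
for a probability measure $\lambda_c$ invariant under $t\mapsto1-t$. The
results of \cite{BZ2} are expressed in terms of $\lambda_c$, and the reader
may take \eqref{weights} as the definition. By Euler's Beta integral,
Lebesgue measure gives \eqref{neural}.

Let $W$ have law $\lambda_c$. Given $W$, put each $i\in I$ in a random set
$\cZ$ independently with probability $W$, and let $\beta_N:=|\cZ|/N$. Then
$\bbP(\cZ=S)=c^I_S$. Given $W$, the variable $\beta_N$ has mean $W$ and
variance $W(1-W)/N$, so
\begin{equation}\label{beta}
\E(\beta_N\mid W)=W,\qquad \E|\beta_N-W|\leq\frac1{2\sqrt N}.
\end{equation}

\subsection{Approximate maximizers}
We keep the terminology of \cite{BZ2}.

\begin{definition}
Let $\I^c(d,x)$ be the supremum of $\limsup_N\I^c(X^N)/(N\log d)$ over all
sequences $X^N\in\cX(d,N)$ with $x_{X^N}\to x$. Such a sequence is an
\textbf{approximate $x$-maximizer} if $\I^c(X^N)/(N\log d)\to\I^c(d,x)$.
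An \textbf{approximate maximizer} is any sequence along which this ratio
tends to $\sup_x\I^c(d,x)$.
\end{definition}

\section{Upper bounds on intricacies}\label{sec:upper}

This is the easy half of the theorem, and the argument is a condensed form
of \cite[\S3]{BZ2}. For $x\in[0,1]$ set
\[
i^c_N(x):=2\,\E(x\wedge\beta_N)-x,\qquad i^c(x):=2\,\E(x\wedge W)-x.
\]
For the neural complexity, $i^c(x)=2\int_0^1(x\wedge t)\,dt-x=x(1-x)$.

\begin{lemma}\label{lem:i}
$ $
\begin{enumerate}
\item $0\leq i^c-i^c_N\leq1/(2\sqrt N)$.
\item $i^c$ is concave, $1$-Lipschitz and symmetric about $1/2$. It is
maximal at $1/2$, and this is the only maximum point if and only if
$1/2\in\supp\lambda_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sum of two minima is the minimum of four sums, so
\[
\phi(x,t):=x\wedge t+x\wedge(1-t)-x=\min\{x,\,1-t,\,t,\,1-x\}.
\]
In each variable, $\phi$ is concave, $1$-Lipschitz and symmetric about
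$1/2$. The laws of $W$ and $\beta_N$ are symmetric, hence
$i^c(x)=\E\,\phi(x,W)$ and $i^c_N(x)=\E\,\phi(x,\beta_N)$. Point (1) now follows
from \eqref{beta} and Jensen's inequality, and $i^c$ inherits the three
properties of $\phi$. Finally, for $x<1/2$ the difference
$\phi(1/2,t)-\phi(x,t)$ is positive for $t\in\,]x,1-x[$ and zero elsewhere.
So $i^c(x)\leq i^c(1/2)$, strictly if and only if $\lambda_c(]x,1-x[)>0$.
\end{proof}

For $X\in\cX(d,N)$ and any $x\in[0,1]$, define the \emph{defect} of
$S\subset I$ by
\[
\delta_{X,x}(S):=x\wedge\frac{|S|}N-\frac{\H(X_S)}{N\log d}.
\]

\begin{prop}\label{pro:upper}
For all $X\in\cX(d,N)$ and $x\in[0,1]$,
\begin{equation}\label{identity}
\frac{\I^c(X)}{N\log d}=i^c_N(x)-2\,\E\,\delta_{X,x}(\cZ)+\delta_{X,x}(I).
\end{equation}
If $x=x_X$, then $\delta_{X,x}\geq0$ and $\delta_{X,x}(I)=0$. In particular
$\I^c(X)/(N\log d)\leq i^c_N(x_X)$.
\end{prop}

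\begin{proof}
The weights are symmetric and sum to $1$, so
$\I^c(X)=2\sum_Sc^I_S\H(X_S)-\H(X)$, which is \eqref{identity}. The rest
follows from $\H(X_S)\leq|S|\log d$ and $\H(X_S)\leq\H(X)$.
\end{proof}

\section{Explicit Construction of approximate maximizers}
\label{sec:construction}

Fix $N\geq2$ and $x\in[0,1]$. Set $m:=\lfloor xN/2\rfloor+1$, so that
\begin{equation}\label{m}
xN<2m\leq xN+2.
\end{equation}

\subsection{Geometric progressions in a finite field}
Let $p$ be a prime, $K$ the field with $p^m$ elements, and $\ell:K\to\F_p$ a
non-zero $\F_p$-linear form, for instance the first coordinate in a basis.
Identify $\F_p$ with $\{0,\dots,p-1\}$. With $U,V$ independent and uniform on
$K$, and with $0^0:=1$, define $X\in\cX(p,N)$ by
\begin{equation}\label{X}
X_i:=\ell(VU^{i-1}),\qquad i=1,\dots,N.
\end{equation}

\begin{lemma}\label{lem:collision}
If $X'$ is an independent copy of $X$, then for every $S\subset I$
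\[
\bbP(X_S=X'_S)\leq p^{-|S|}+(N-1)^2p^{-2m}.
\]
\end{lemma}

\begin{proof}
Let $X'$ be built from an independent copy $(U',V')$ of $(U,V)$.
Independently of these, choose $(A_i)_{i\in S}$ uniformly in $\F_p^S$, and
let $F(t):=\sum_{i\in S}A_it^{i-1}$. Consider
\[
T:=\sum_{i\in S}A_i(X_i-X'_i)=\ell\bigl(VF(U)\bigr)-\ell\bigl(V'F(U')\bigr).
\]
Given $(U,V,U',V')$, this is a linear form in the uniform vector $A$, and
it is the zero form exactly when $X_S=X'_S$. Given $(A,U,U')$, it is a
linear form in the uniform vector $(V,V')$, and it is the zero form exactly
when $F(U)=F(U')=0$. A non-zero linear form of a uniform vector is uniform
on $\F_p$. Therefore
\[
1-\bbP(X_S=X'_S)=\frac{\bbP(T\neq0)}{1-1/p}=1-\bbP\bigl(F(U)=F(U')=0\bigr).
\]
The polynomial $F$ is zero with probability $p^{-|S|}$. Otherwise it has at
most $N-1$ roots in $K$, and $U,U'$ are both among them with probability at
most $(N-1)^2p^{-2m}$.
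\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
Put $r:=|S|\wedge xN$. We must show that
\begin{equation}\label{additive}
|\H(X_S)-r\log d|\leq2\log_2N\cdot\log d.
\end{equation}
First let $d=p$ be prime, and let $X$ be given by \eqref{X}. By Lemma
\ref{lem:collision} and \eqref{m}, $\bbP(X_S=X'_S)\leq N^2p^{-r}$. So
\eqref{jensen} gives
\[
\H(X_S)\geq r\log p-2\log N\geq(r-2\log_2N)\log p.
\]
On the other hand $X_S$ lies in $\F_p^S$ and is a function of $(U,V)$. It
thus takes at most $p^{|S|\wedge2m}$ values, and $\H(X_S)\leq(r+2)\log p$ by
\eqref{m}. As $N\geq2$, this proves \eqref{additive}.

For composite $d$, write $d=ab$ with $a$ the least prime factor of $d$.
By induction we have systems $Y\in\cX(a,N)$ and $Z\in\cX(b,N)$ satisfying
\eqref{additive}. Take them independent and set $X_i:=Y_i+aZ_i$. Then
$\H(X_S)=\H(Y_S)+\H(Z_S)$ and $\log d=\log a+\log b$, so $X$ satisfies
\eqref{additive}. \qed

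\section{Results for Arbitrary Intricacies}\label{sec:general}

\subsection{The maximal intricacy}
The next statement, together with Lemma \ref{lem:i}, contains all of
\cite[Theorem 5.1]{BZ2}. Theorem \ref{thm:max} is the case $i^c(x)=x(1-x)$.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and let $\I^c$ be any intricacy.
\begin{enumerate}
\item Every $X\in\cX(d,N)$ satisfies
\[
\frac{\I^c(X)}{N\log d}\leq i^c_N(x_X)\leq i^c(x_X)\leq i^c(1/2).
\]
\item For $x\in[0,1]$, the systems $X^N\in\cX(d,N)$ of Theorem \ref{thm:all}
satisfy
\[
|x_{X^N}-x|\leq\frac{2\log_2N}N,\qquad
\left|\frac{\I^c(X^N)}{N\log d}-i^c_N(x)\right|\leq\frac{6\log_2N}N.
\]
\item $\I^c(d,x)=i^c(x)$ for all $x\in[0,1]$, and the sequence in (2) is an
approximate $x$-maximizer for all intricacies simultaneously.
\item $\displaystyle\lim_{N\to\infty}\frac1N\max_{X\in\cX(d,N)}\I^c(X)
=i^c(1/2)\log d$.
\end{enumerate}
\end{theorem}

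\begin{proof}
Point (1) is Proposition \ref{pro:upper} with Lemma \ref{lem:i}. Theorem
\ref{thm:all} says that $|\delta_{X^N,x}(S)|\leq2(\log_2N)/N$ for all $S$.
Taking $S=I$ gives the first bound in (2), and \eqref{identity} gives the
second. Since $i^c$ is continuous and $i^c_N\to i^c$, points (1) and (2)
imply (3) and, with $x=1/2$, also (4).
\end{proof}

\begin{remark}
The same systems nearly maximize each mutual information separately. For
$x=1/2$, \eqref{all} gives
$\MI(X_S,X_{S^c})\geq(|S|\wedge|S^c|-6\log_2N)\log d$ for every $S$, while no
system exceeds $(|S|\wedge|S^c|)\log d$.
\end{remark}

\subsection{Profiles and thresholds}
The proof of the main theorem is complete. We finish with the description
of \emph{arbitrary} approximate maximizers in
\cite[Theorems 5.2 and 5.6]{BZ2}. As in that paper, it follows from
\eqref{identity} once the value of $\I^c(d,x)$ is known.

The \textbf{entropy profile} $h_X:[0,1]\to[0,1]$ takes at $k/N$ the average
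value of $\H(X_S)/(N\log d)$ over the sets $S$ of size $k$, and is
interpolated linearly between these points.

\begin{theorem}\label{thm:profile}
Let $(X^N)_N$ be an approximate $x$-maximizer for $\I^c$. Then
$h_{X^N}(t)\to x\wedge t$ uniformly on $\supp\lambda_c$. If moreover
$x\in\supp\lambda_c$, then:
\begin{enumerate}
\item the convergence is uniform on $[0,1]$;
\item $(X^N)_N$ is an approximate $x$-maximizer for every intricacy;
\item for $y\in[0,1]$ and $\varepsilon>0$, a proportion tending to $1$ of the
sets $S$ of size $\lfloor yN\rfloor$ satisfy
\begin{align*}
(1-\varepsilon)|S|\log d<\H(X^N_S)&\leq|S|\log d&&\text{if }0<y\leq x,\\
0\leq\H(X^N\mid X^N_S)&<\varepsilon N\log d&&\text{if }y\geq x.
\end{align*}
\end{enumerate}
Finally, if $1/2\in\supp\lambda_c$, every approximate maximizer for $\I^c$ is
an approximate $1/2$-maximizer.
\end{theorem}

For the neural complexity $\supp\lambda_c=[0,1]$, so the conditions on the
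support always hold.

\begin{proof}
Reveal the variables of $X^N$ in a uniformly random order. Each step adds
between $0$ and $\log d$ to the entropy, so $h_{X^N}$ is non-decreasing and
$1$-Lipschitz. Write $x_N:=x_{X^N}$ and $g_N(t):=x_N\wedge t-h_{X^N}(t)$. This
function is $1$-Lipschitz, vanishes at $0$ and $1$, is non-decreasing on
$[0,x_N]$ and non-increasing on $[x_N,1]$. Hence $0\leq g_N\leq g_N(x_N)$.
Moreover $g_N(k/N)$ is the average of $\delta_{X^N,x_N}$ over the sets of size
$k$, so \eqref{identity} reads
\begin{equation}\label{gap}
\frac{\I^c(X^N)}{N\log d}=i^c_N(x_N)-2\,\E\,g_N(\beta_N).
\end{equation}
The left side tends to $i^c(x)$ by Theorem \ref{thm:main}, and so does
$i^c_N(x_N)$ by Lemma \ref{lem:i}. Thus $\E\,g_N(\beta_N)\to0$, and
$\E\,g_N(W)\to0$ by \eqref{beta}. Any uniform limit of a subsequence of $(g_N)$
is therefore a continuous non-negative function with zero
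$\lambda_c$-integral, and vanishes on $\supp\lambda_c$. By the
Arzel\`a--Ascoli theorem, $g_N\to0$ uniformly on $\supp\lambda_c$. As
$x_N\to x$, this is the first assertion.

Let $x\in\supp\lambda_c$. Then $\sup g_N=g_N(x_N)\leq g_N(x)+|x_N-x|\to0$, which
is (1). Writing \eqref{gap} for another intricacy gives (2). The defects
$\delta_{X^N,x_N}(S)$ are non-negative and their average over
$|S|=\lfloor yN\rfloor$ tends to $0$. By Markov's inequality,
$\H(X^N_S)/(N\log d)\to x\wedge y$ in probability for $S$ uniform of this size.
Since $\H(X^N\mid X^N_S)=\H(X^N)-\H(X^N_S)$, point (3) follows.

Lastly, for an approximate maximizer, Theorem \ref{thm:main} forces
$i^c(x_N)\to i^c(1/2)$. If $1/2\in\supp\lambda_c$, then $x_N\to1/2$ by Lemma
\ref{lem:i}.
\end{proof}

\appendix

\section{Entropy}

A random variable $Y$ with law $P$ on a finite set has entropy
$\H(Y):=-\sum_yP(y)\log P(y)$. We have used three textbook facts, see
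\cite[Chapter 2]{CT}:
\begin{itemize}
\item if $Y$ takes at most $n$ values, then $0\leq\H(Y)\leq\log n$;
\item $\H(f(Y))\leq\H(Y)$ for any map $f$, with equality if $f$ is injective;
\item $\H(Y,Z)\leq\H(Y)+\H(Z)$, with equality if $Y,Z$ are independent.
\end{itemize}
The fourth is Jensen's inequality for $-\log$: if $Y'$ is an independent
copy of $Y$, then
\begin{equation}\label{jensen}
\H(Y)=\E\bigl(-\log P(Y)\bigr)\geq-\log\E\,P(Y)=-\log\bbP(Y=Y').
\end{equation}

\end{document}
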